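\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Rank Formula for\\ Elementary Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Lee's formula for the symmetric tensor rank of an elementary symmetric polynomial of odd degree. After one coordinate is doubled, the same proof gives the rank in even degree.
\end{abstract}

\section{Introduction}

The \emph{symmetric tensor rank}, or Waring rank, of a form $F\in\mathbb{C}[x_1,\dots,x_n]$ of degree $d$ is the smallest number $\rank(F)$ of linear forms whose $d$-th powers add up to $F$. Allowing scalar coefficients in the sum does not change this number. Alexander and Hirschowitz \cite{AH} determined it for generic forms. The monomial $x_1\cdots x_n$ has rank $2^{n-1}$, by a decomposition of Fischer \cite{Fischer} and a lower bound of Ranestad and Schreyer \cite{RS}.

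Let $\sigma_{d,n}$ be the sum of all square-free monomials of degree $d$ in $x_1,\dots,x_n$. Lee \cite{Lee} proved that
\begin{equation}\label{formula}
\rank(\sigma_{d,n})=\sum_{i=0}^{k}\binom{n}{i}\qquad\text{for } d=2k+1\le n.
\end{equation}
For the upper bound, Lee writes down a decomposition with binomial coefficients and verifies it by induction on $n$, starting from Fischer's identity. The lower bound applies a theorem on colon ideals of apolar ideals \cite[Theorem 3.3]{CCCGW}. The catalecticant ranks needed there are deduced from a second quoted result, the invertibility of the disjointness matrix.

Recently Han, Ju, Kim, Kim and Sim \cite{HJKKS} obtained the lower bound from multigraded apolarity and catalecticant ranks. Their result also covers the non-symmetric tensor rank and the cactus rank, which we do not consider. They settled the even degree case as well, by generalizing a decomposition of $\sigma_{4,5}$ found with a neural network.

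We prove \eqref{formula} using only polynomial expansion and linear algebra, and no quoted results. The main observation is that $\sigma_{d,n}$ is a weighted sum of powers over the vertices of a cube, and that only the leading term of the weight matters. For example,
$$
384\,\sigma_{3,5}=\sum_{v\in\{\pm1\}^5}v_1\cdots v_5\,\bigl((v_1+\dots+v_5)^2-c\bigr)\,(v_1x_1+\dots+v_5x_5)^3
$$
for every constant $c$. When $c=1$, twenty of the $32$ terms vanish and the other twelve agree in pairs, so $\rank(\sigma_{3,5})\le6$. In general, this produces the decomposition without induction, and its coefficients need not be known beforehand.

Section 2 carries this out. In Section 3 we show that a decomposition with $s$ terms gives two orthogonal subspaces of $\mathbb{C}^s$, and \eqref{formula} follows by adding their dimensions (Theorem \ref{main}). The use of a quadric there is taken from \cite{RS,HJKKS}; Remarks \ref{credit1} and \ref{credit2} identify the other borrowed ideas. Section 4 recovers the even degree formula of \cite{HJKKS} by the same arguments.

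\section{An upper bound}

Throughout, $y=(y_1,\dots,y_n)$ is a second set of variables, and we write
$$
y\cdot x=y_1x_1+\dots+y_nx_n,\qquad t(y)=y_1+\dots+y_n .
$$
For $1\le d\le n$, put $m=n-d$ and
$$
p(z)=(z+m-1)(z+m-3)\cdots(z-m+1).
$$
This is a monic polynomial of degree $m$, equal to $1$ if $m=0$. Its roots are the integers $z$ with $|z|\le m$ and $z\not\equiv m\pmod 2$, and $p(-z)=(-1)^mp(z)$.

\begin{thm}\label{decomp}
If $d$ is odd and $d\le n$, then
\begin{equation}\label{psdec}
2^{n-1}\,d!\,m!\;\sigma_{d,n}=\sum_{v\in\{\pm1\}^n,\ t(v)>m}v_1\cdots v_n\;p(t(v))\,(v\cdot x)^d .
\end{equation}
\end{thm}

\begin{proof}
For every polynomial $f(y)$ of degree at most $n$,
\begin{equation}\label{coeff}
\sum_{v\in\{\pm1\}^n}v_1\cdots v_n\,f(v)=2^n\cdot(\text{coefficient of } y_1\cdots y_n \text{ in } f).
\end{equation}
Indeed, any other monomial of $f$ omits some $y_i$, and its contributions cancel under $v_i\mapsto-v_i$.

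Take $f(y)=p(t(y))\,(y\cdot x)^d$. Its part of degree $n$ in $y$ is $t(y)^m(y\cdot x)^d$, in which $y_1\cdots y_n$ has coefficient $d!\,m!\,\sigma_{d,n}$. Since $d$ is odd, $t(v)\equiv n\not\equiv m\pmod2$, so the terms of \eqref{coeff} with $|t(v)|\le m$ vanish. The terms at $v$ and $-v$ are equal, because $n+m+d$ is even. Hence the terms with $t(v)>m$ make up half of the sum.
\end{proof}

A vector $v\in\{\pm1\}^n$ with $i$ negative entries has $t(v)=n-2i$, and this exceeds $m$ exactly when $2i<d$. We obtain the upper bound.

\begin{cor}\label{upper}
If $d=2k+1\le n$, then $\rank(\sigma_{d,n})\le\sum_{i=0}^k\binom ni$.
\end{cor}

\begin{rmk}\label{credit1}
Since $p(n-2i)=2^m\,m!\binom{n-k-i-1}{k-i}$ for $0\le i\le k$, the identity \eqref{psdec} is exactly Lee's decomposition. The sign averaging \eqref{coeff} is classical, and underlies both Fischer's identity and Glynn's formula for the permanent \cite{Glynn}. The weight $z^m$ in place of $p(z)$ corresponds to Glynn's formula for a matrix padded with rows of ones; see \cite{MRA}. Multiplying by affine factors that vanish on part of the cube, while keeping track of a top coefficient, is in the spirit of Alon and F\"uredi \cite{AF}.
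\end{rmk}

\section{A lower bound}

For a form $g(y)$, let $g(\partial)$ be the operator obtained by substituting $\partial_i=\partial/\partial x_i$ for $y_i$. We call $g$ \emph{multilinear} if all its monomials are square-free. We set $\sigma_{0,n}=1$.

\begin{lemma}\label{nonzero}
Let $0\le 2r\le d\le n$. If $g$ is a nonzero multilinear form of degree $r$, then $g(\partial)\sigma_{d,n}\ne0$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $g$ is symmetric, as it is when $r=0$, we may scale it so that all its coefficients are $1$. Then $g(\partial)\sigma_{d,n}$ is a sum of nonzero polynomials with nonnegative coefficients, so it is nonzero.

Otherwise some transposition $\tau$ of the variables changes $g$, say that of $y_{n-1}$ and $y_n$. Then $g-\tau g=(y_{n-1}-y_n)h$, where $h$ is a nonzero multilinear form of degree $r-1$ in $y_1,\dots,y_{n-2}$. If $g(\partial)$ annihilated the symmetric polynomial $\sigma_{d,n}$, then so would $(\tau g)(\partial)$, giving
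$$
0=h(\partial)\,(\partial_{n-1}-\partial_n)\,\sigma_{d,n}=(x_n-x_{n-1})\;h(\partial)\,\sigma_{d-2,n-2}.
$$
This contradicts the induction hypothesis.
\end{proof}

Put $b_r=\binom nr+\binom n{r-2}+\binom n{r-4}+\cdots$, with $b_r=0$ for $r<0$.

\begin{prop}\label{lower}
If $1\le d\le n$ and $k=\lfloor d/2\rfloor$, then $\rank(\sigma_{d,n})\ge b_k+b_{d-2-k}$.
\end{prop}

\begin{proof}
Suppose that $\sigma_{d,n}=\sum_{j=1}^s(a_j\cdot x)^d$ with nonzero $a_j\in\mathbb{C}^n$. For every form $g$ of degree $r\le d$, differentiation gives
\begin{equation}\label{diff}
g(\partial)\sigma_{d,n}=\frac{d!}{(d-r)!}\sum_{j=1}^s g(a_j)\,(a_j\cdot x)^{d-r}.
\end{equation}
Choose $q=c_1y_1^2+\dots+c_ny_n^2$ with $q(a_j)\neq0$ for all $j$; the vector $(c_1,\dots,c_n)$ only has to avoid $s$ hyperplanes. Since $\sigma_{d,n}$ is multilinear, $q(\partial)\sigma_{d,n}=0$.

Write $\bar g=(g(a_1),\dots,g(a_s))$, and let $V_r\subset\mathbb{C}^s$ be the space of the vectors $\bar g$ for all forms $g$ of degree $r$. For $r<0$ the only such form is $0$.

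We claim that $\dim V_r\ge b_r$ for $r\le k$. Let $0\le r\le k$, let $g$ be a multilinear form of degree $r$, and let $h$ be a form of degree $r-2$. If $\overline{g+qh}=0$, then \eqref{diff} gives
$$
g(\partial)\sigma_{d,n}=(g+qh)(\partial)\sigma_{d,n}=0 .
$$
So $g=0$ by Lemma \ref{nonzero}, and then $\bar h=0$ by the choice of $q$. Thus the linear map $(g,\bar h)\mapsto\overline{g+qh}$ is injective. This shows $\dim V_r\ge\binom nr+\dim V_{r-2}$, and the claim follows.

Now let $g$ and $h$ be any forms of degrees $k$ and $d-2-k$. Applying \eqref{diff} to $qgh$, we get
$$
\sum_{j=1}^s q(a_j)\,g(a_j)\,h(a_j)=0 .
$$
So $V_k$ and $V_{d-2-k}$ are orthogonal for the nondegenerate bilinear form $(u,w)\mapsto\sum_jq(a_j)u_jw_j$ on $\mathbb{C}^s$. Therefore
\[
s\ \ge\ \dim V_k+\dim V_{d-2-k}\ \ge\ b_k+b_{d-2-k}.\qedhere
\]
\end{proof}

\begin{thm}[Lee \cite{Lee}]\label{main}
If $d=2k+1\le n$, then
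$$
\rank(\sigma_{d,n})=\sum_{i=0}^{k}\binom ni .
$$
\end{thm}

\begin{proof}
Proposition \ref{lower} gives the lower bound $b_k+b_{k-1}=\sum_{i=0}^k\binom ni$, and Corollary \ref{upper} gives the same upper bound.
\end{proof}

\begin{rmk}
The linear forms and coefficients in \eqref{psdec} are real, and a real number has a real $d$-th root when $d$ is odd. So the real rank of $\sigma_{d,n}$ has the same value, as Lee also observed.
\end{rmk}

\begin{rmk}\label{credit2}
Lemma \ref{nonzero} is a form of Gottlieb's theorem on inclusion matrices \cite{Gottlieb}. Taking differences along transpositions is a standard device in that subject; compare \cite{GJ}. The choice of an annihilating form that vanishes at none of the points $a_j$ is due to Ranestad and Schreyer \cite{RS}. The inequality $\dim V_r\ge\binom nr+\dim V_{r-2}$ is an elementary counterpart of the exact sequence in \cite[Section 2.4]{HJKKS}. The orthogonality step is the familiar duality for points with the Cayley--Bacharach property \cite{GKR}. Here it removes the need to consider catalecticants beyond the middle degree.
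\end{rmk}

\section{Even degree}

In Theorem \ref{decomp} the parity of $d$ served only to ensure that $t(v)\not\equiv m\pmod 2$. For even $d$ we can arrange this by replacing the cube with the box
$$
B=\{\pm1\}^{n-1}\times\{\pm2\}.
$$

\begin{thm}\label{decomp:even}
If $d$ is even and $2\le d\le n$, then
\begin{equation}\label{psdec:even}
2^{n+1}\,d!\,m!\;\sigma_{d,n}=\sum_{v\in B,\ t(v)>m}v_1\cdots v_n\;p(t(v))\,(v\cdot x)^d .
\end{equation}
\end{thm}

\begin{proof}
The set $B$ is stable under each sign change $v_i\mapsto-v_i$, and $(v_1\cdots v_n)^2=4$ on $B$. So \eqref{coeff} holds for $B$ with $2^{n+2}$ in place of $2^n$. Apply it to $f(y)=p(t(y))(y\cdot x)^d$. On $B$ we have $t(v)\equiv n-1\not\equiv m\pmod2$, so the terms with $|t(v)|\le m$ vanish. As before, the terms at $v$ and $-v$ are equal.
\end{proof}

\begin{cor}[Han, Ju, Kim, Kim and Sim \cite{HJKKS}]
If $2\le d=2k\le n$, then
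$$
\rank(\sigma_{d,n})=\sum_{i=0}^k\binom ni-\binom{n-1}{k-1}.
$$
\end{cor}

\begin{proof}
Suppose that $v\in B$ has $i$ negative entries among its first $n-1$. The condition $t(v)>m$ means $i\le k$ if $v_n=2$, and $i\le k-2$ if $v_n=-2$. By Pascal's rule, $\sum_{i=0}^r\binom{n-1}{i}=b_r$. Hence \eqref{psdec:even} has $b_k+b_{k-2}$ terms, which is the lower bound of Proposition \ref{lower}. Finally, $b_k+b_{k-2}=b_k+b_{k-1}-\binom{n-1}{k-1}$.
\end{proof}

For instance, \eqref{psdec:even} writes $\sigma_{4,5}$ with $12$ fourth powers, and this is optimal. Decompositions of minimal length in even degree were first given in \cite[Section 5.3]{HJKKS}. We offer \eqref{psdec:even} for its derivation, and do not claim that it differs from theirs.

\end{document}
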